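\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prp}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{exm}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Unif}{\textnormal{Unif}}
\newcommand{\eps}{\varepsilon}

\title{Optimal E-values for Group Invariance\\ without Conditioning on the Orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

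\begin{abstract}
We give a short proof of Koning's theorem on expected-utility-optimal e-values for invariance under a compact group.
The existing proof disintegrates the alternative over the space of orbits, solves a testing problem on each orbit, and aggregates the solutions.
We show that it suffices to average one pointwise inequality over the group and apply Fubini's theorem.
This proves the full result: the utility is any non-decreasing extended-real function, the alternative may have a singular part, and the Lagrange multiplier may depend on the orbit in an arbitrary way.
Moreover, since we use no conditional distributions or orbit representatives, the sample space may be any measurable space.
\end{abstract}

\section{Introduction}
Permutation tests, sign tests and the $t$-test address one kind of hypothesis: that the law of the data is unchanged by a compact group $\G$ of transformations.
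The theory of most powerful tests for such hypotheses goes back to \citet{lehmann1949}.
\citet{koning2023} extends it from tests to e-values, and from power to expected utility.

The purpose of this note is to simplify the proof of this extension.
We first recall the result and its existing proof, and then explain what we do instead.

\subsection{Primer on the optimality theorem}
Let $\Q$ be an alternative and let $\Qbar$ be its average over the group.
Write $\Q_a$ for the part of $\Q$ that is absolutely continuous with respect to $\Qbar$, and $r = d\Q_a/d\Qbar$.
Theorem~6 of \citet{koning2023} states that an e-value $\eps^*$ maximizes the expected utility $U$ under $\Q$ if it is infinite on the singular part of $\Q$ and, on every orbit $O$, has mean one and pointwise maximizes
\begin{align*}
	x \mapsto rU(x) - \lambda_O x,
\end{align*}
for some $\lambda_O \geq 0$.
The Neyman--Pearson-optimal test and the log-optimal e-value are special cases.

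The proof given there draws on five results of that paper.
\begin{enumerate}
	\item An invariant random variable is a uniform rotation of a measurably selected orbit representative, and is conditionally uniform given its orbit (Lemma~1, quoted from \citealp{eaton1989}).
	\item Validity may be checked on each orbit separately (Theorem~1).
	\item The measure $\Q_a$ disintegrates into subprobabilities on the orbits, these have densities with respect to the uniform distributions, and the densities together form a version of $r$ (Lemma~3).
	\item The problem on a single orbit is solved by a Lagrangian inequality (Lemma~2).
	\item Optimality on every orbit implies optimality for any monotone aggregate of orbit-wise objectives (Theorem~5).
\end{enumerate}
The measure-theoretic work is in the first and third steps.

\subsection{First contribution: a proof by averaging}
Our observation is that the alternative never has to be conditioned on the orbit.
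Once the density $r$ is moved into the integrand, expected utility is an expectation under $\Qbar$.
This is the law of $\Gbar Y$, for $Y \sim \Q$ and an \emph{independent} uniform element $\Gbar$ of the group.
We may therefore hold $Y$ fixed instead of its orbit, which only takes Fubini's theorem.
For a valid competitor $\eps$, the argument reads
\begin{align*}
	\E^{\Q_a}[U(\eps)]
	= \E_Y^{\Q}\,\E_{\Gbar}\big[(rU(\eps))(\Gbar Y)\big]
	\leq \E_Y^{\Q}\,\E_{\Gbar}\big[(rU(\eps^*))(\Gbar Y)\big]
	= \E^{\Q_a}[U(\eps^*)],
\end{align*}
where the Lagrangian inequality compares the inner expectations.

This removes the first, third and fifth steps.
We prove what is needed of the other two in a few lines, in Sections~\ref{sec:evalues} and~\ref{sec:theorem}.
Beyond the Haar measure and the Lebesgue--Radon--Nikodym decomposition, which are needed to state the theorem, we rely only on Fubini's theorem.
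For completeness, Section~\ref{sec:abstract} also proves the aggregation result of the fifth step.

\subsection{Second contribution: fewer assumptions}
\citet{koning2023} works with continuous actions on second-countable locally compact Hausdorff spaces.
Our proof applies to measurable actions on arbitrary measurable spaces, and needs the pointwise condition only on almost every orbit.
In Remark~\ref{rmk:noncompact}, we note that it also extends to non-compact groups.

\subsection{Related literature}
The optimality theorem, its corollaries and the use of $\Qbar$ as a reference measure are due to \citet{koning2023}.
The Lagrangian inequality is the usual Neyman--Pearson argument, formulated for general utilities by \citet{koning2024}.

The closest precursor of our proof is the classical argument for finite groups \citep{lehmann1949}.
There, power is written as an integral of sums over equivalent sample points, with respect to an invariant dominating measure, and is maximized one sum at a time.
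What we add is that this device, applied to $\Qbar$, proves the general theorem with no disintegration.

E-values for group symmetries are also characterized by \citet[Section~5]{larsson2025constraints}, and we claim no novelty for Lemma~\ref{lem:valid}.
For log-utility, direct treatments are available for symmetry \citep{larsson2025numeraire} and exchangeability (\citealp{ramdas2025}; \citealp[Appendix~D.4]{reyero2026}).
The corresponding information projection for finite groups appears in \citet[Appendix~B.5]{ram2026}.
These arguments do not cover general utilities.
For arbitrary hypotheses, \citet{koning2024} verifies optimality through a single measure in an enlargement of the hypothesis.
In Remark~\ref{rmk:order}, we explain why we do not take that route.

\subsection{Notation and underlying assumptions}
The sample space $\Y$ is a measurable space, and $\G$ is a compact group whose action $(G, y) \mapsto Gy$ is measurable for the product $\sigma$-algebra.
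This includes the setting of \citet{koning2023}.
We write $\Gbar$ for an element of $\G$ drawn from the Haar probability measure, independently of the data.
We set $0 \cdot (\pm\infty) = 0$, and call an integral \emph{well-defined} if the positive or the negative part of the integrand is integrable.

\section{Background: averaging over a group}\label{sec:background}
A probability $\PP$ on $\Y$ is \emph{invariant} if $\PP(G^{-1}B) = \PP(B)$, for every $G \in \G$ and event $B$.
The \emph{orbit} of $y$ is $O_y = \{Gy : G \in \G\}$, and $\Unif(O_y)$ denotes the law of $\Gbar y$.
This law is invariant because $G\Gbar \overset{d}{=} \Gbar$, and it depends on $y$ only through $O_y$ because $\Gbar G \overset{d}{=} \Gbar$.

We average both functions and probabilities over the group.
For a measurable function $f$, let
\begin{align*}
	Af(y) := \E_{\Gbar}[f(\Gbar y)] = \E^{\Unif(O_y)}[f].
\end{align*}
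For a probability $\PP$, let $\overline{\PP}$ be the law of $\Gbar Y$ with $Y \sim \PP$.
If $\PP$ is invariant then $\overline{\PP} = \PP$, since $\overline{\PP}(B) = \E_{\Gbar}[\PP(\Gbar^{-1}B)]$.

Fubini's theorem links the two averages: for every probability $\PP$,
\begin{align}\label{eq:fubini}
	\E^{\overline{\PP}}[f] = \E^{\PP}[Af],
\end{align}
whenever the left-hand side is well-defined, in which case $Af$ is well-defined $\PP$-a.s.
Indeed, for $f \geq 0$ both sides equal $\E[f(\Gbar Y)]$ by Tonelli's theorem.
In general, we apply this to $f^+$ and $f^-$ and subtract, which is allowed because one of $Af^+$ and $Af^-$ is $\PP$-integrable.

\begin{exm}[Exchangeability]
	If $\G$ permutes the coordinates of $\mathbb{R}^n$, then $Af(y)$ is the mean of $f$ over the $n!$ rearrangements of $y$.
	Both sides of \eqref{eq:fubini} are the expected value of $f$ on shuffled data.
\end{exm}

\section{E-values for group invariance}\label{sec:evalues}
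An e-value is a measurable map $\eps : \Y \to [0, \infty]$.
It is \emph{valid} for $\G$ invariance if $\E^{\PP}[\eps] \leq 1$ for every invariant $\PP$, and \emph{exact} if all these expectations equal 1.
Lemma~\ref{lem:valid}, which is Theorem~1 of \citet{koning2023}, expresses both properties through $A$.

\begin{lem}[Validity by averaging]\label{lem:valid}
	An e-value $\eps$ is valid if and only if $A\eps \leq 1$ everywhere, and exact if and only if $A\eps = 1$ everywhere.
\end{lem}
\begin{proof}
	For necessity, $A\eps(y)$ is the mean of $\eps$ under the invariant probability $\Unif(O_y)$.
	For sufficiency, \eqref{eq:fubini} gives $\E^{\PP}[\eps] = \E^{\PP}[A\eps]$ for every invariant $\PP$.
\end{proof}

\section{Optimal e-values for group invariance}\label{sec:optimal}

\subsection{Background: the expected utility objective}
Fix an alternative $\Q$ and a non-decreasing utility $U : [0, \infty] \to [-\infty, \infty]$.
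Let $\Q = \Q_a + \Q_s$ be the Lebesgue decomposition with respect to $\Qbar$, and let $r : \Y \to [0, \infty)$ be any version of $d\Q_a/d\Qbar$.

As in \citet{koning2023}, we call a valid e-value $\eps^*$ \emph{$U$-optimal} if $\eps^* = \infty$, $\Q_s$-a.s., and
\begin{align}\label{eq:optimal}
	\E^{\Q_a}[U(\eps)] \leq \E^{\Q_a}[U(\eps^*)],
\end{align}
for every valid $\eps$ for which both sides are well-defined.
Since $U(\eps) \leq U(\infty) = U(\eps^*)$, $\Q_s$-a.s., this implies $\E^{\Q}[U(\eps)] \leq \E^{\Q}[U(\eps^*)]$ whenever these are well-defined.

\subsection{The optimality theorem}\label{sec:theorem}
We now come to the main result.

\begin{thm}[$U$-optimal e-values; {\citealp[Theorem~6]{koning2023}}]\label{thm:main}
	Let $\eps^*$ be an e-value with $\eps^* = \infty$, $\Q_s$-a.s. Suppose that:
	\begin{itemize}
		\item[(i)] $A\eps^*(y) = 1$, for every $y$,
		\item[(ii)] for $\Q$-almost every $y$, there is a number $\lambda_y \geq 0$ such that
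		\begin{align*}
			\eps^*(z) \in \operatorname*{argmax}_{x \in [0, \infty)} \big\{r(z)U(x) - \lambda_y x\big\},
			\quad \textit{for } \Unif(O_y)\textit{-almost every } z.
		\end{align*}
	\end{itemize}
	Then $\eps^*$ is exact for $\G$ invariance and $U$-optimal against $\Q$.
\end{thm}
\begin{proof}
	Exactness follows from (i) and Lemma~\ref{lem:valid}.
	Let $\eps$ be valid, with both sides of \eqref{eq:optimal} well-defined.
	These sides are the $\Qbar$-expectations of $u := rU(\eps)$ and $u^* := rU(\eps^*)$.

	Fix $y$ at which (ii) holds and $Au$ and $Au^*$ are well-defined, as is the case $\Q$-a.s.\ by \eqref{eq:fubini}.
	Under $\Unif(O_y)$, the mean of $\eps$ is at most 1 by Lemma~\ref{lem:valid}, and the mean of $\eps^*$ is 1.
	In particular, both are almost surely finite, so taking $x = \eps(z)$ in (ii) gives
	\begin{align}\label{eq:lagrange}
		u \leq u^* + \lambda_y(\eps - \eps^*), \quad \Unif(O_y)\textnormal{-a.s.}
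	\end{align}
	The last term is integrable with non-positive mean, so $Au(y) \leq Au^*(y)$.
	By \eqref{eq:fubini},
	\begin{equation*}
		\E^{\Qbar}[u] = \E^{\Q}[Au] \leq \E^{\Q}[Au^*] = \E^{\Qbar}[u^*]. \qedhere
	\end{equation*}
\end{proof}

\begin{rmk}[Comparison to the original statement]
	\citet{koning2023} imposes (ii) on every orbit, and maximizes over $x \in [0, \infty]$ with a limsup at infinity.
	This implies our (ii), since (i) makes $\eps^*$ almost surely finite on each orbit.
	Hence, Theorem~\ref{thm:main} contains the original result.
\end{rmk}

\begin{rmk}[The order of integration]\label{rmk:order}
	One may be tempted to integrate \eqref{eq:lagrange} directly against $\Qbar$, viewing $\lambda\, d\Qbar$ as an unnormalized least favorable distribution.
	This requires the multiplier to be a measurable and integrable function of the orbit, which the theorem does not assume.
	By averaging over the group first, we eliminate the multiplier before integrating across orbits.
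\end{rmk}

\begin{rmk}[Invariant reference measures]
	Suppose $\Q$ has a density $q$ with respect to a $\sigma$-finite invariant measure $\mathbb{H}$, and (i) and (ii) hold for every $y$ with $q$ in place of $r$.
	Fubini's theorem gives $\int f\, d\mathbb{H} = \int Af\, d\mathbb{H}$.
	The same proof, integrating $qU(\eps)$ and $qU(\eps^*)$ against $\mathbb{H}$, then shows $\E^{\Q}[U(\eps)] \leq \E^{\Q}[U(\eps^*)]$.
	This recovers Proposition~2 of \citet{koning2023}.
\end{rmk}

\begin{rmk}[Non-compact groups]\label{rmk:noncompact}
	Let $H$ be any hypothesis with a Markov kernel $y \mapsto \beta_y$ such that $\beta_y \in H$ for every $y$, and $\int \beta_y\, d\PP(y) = \PP$ for every $\PP \in H$.
	Set $Af(y) = \int f\, d\beta_y$ and $\Qbar = \int \beta_y\, d\Q(y)$.
	The proofs of Lemma~\ref{lem:valid} and Theorem~\ref{thm:main} then apply to $H$ unchanged, with $\beta_y$ in place of $\Unif(O_y)$.

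	Such a kernel exists if $H$ is the set of invariant probabilities for a measurable action of a second-countable locally compact group on a standard Borel space, and $H$ is non-empty.
	This is the ergodic decomposition theorem of \citet{varadarajan1963}, which we use only in this remark.
\end{rmk}

\subsection{Neyman--Pearson, log and generalized-mean utilities}\label{sec:corollaries}
We next recover Corollaries~2--4 of \citet{koning2023}.
It only remains to maximize a function of one variable, which we do in Appendix~\ref{app:proofs}.
There, we also construct an event $S$ that carries $\Q_s$ and is null under every $\Unif(O_y)$, so that setting an e-value to $\infty$ on $S$ does not affect (i) or (ii).

\begin{cor}[Neyman--Pearson]\label{cor:np}
	Let $U(x) = x \wedge 1/\alpha$, $\alpha \in (0, 1]$, and let $\eps^*$ be an e-value with $A\eps^* = 1$ and $\eps^* = \infty$, $\Q_s$-a.s.
	Suppose that each orbit $O$ has constants $\lambda_O \geq 0$ and $k_O \in [0, 1/\alpha]$ with
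	\begin{align*}
		\eps^* = \tfrac{1}{\alpha}\mathbb{I}\{r > \lambda_O\} + k_O\mathbb{I}\{r = \lambda_O\}, \quad \Unif(O)\textit{-a.s.}
	\end{align*}
	Then $\eps^*$ is $U$-optimal.
\end{cor}

For $h < 1$, let $U_h(x) = (x^h - 1)/h$ if $h \neq 0$, and $U_0 = \log$.

\begin{cor}[Log and generalized means]\label{cor:power}
	Let $T = r^{1/(1-h)}$ and assume $AT < \infty$, $\Q$-a.s., which is automatic if $h \leq 0$.
	Define $\eps^* = T/AT$ where $0 < AT < \infty$ and $\eps^* = 1$ elsewhere, and then reset $\eps^* = \infty$ on $S$.
	Then $\eps^*$ is exact and $U_h$-optimal.
\end{cor}

\subsection{Objectives that decompose over orbits}\label{sec:abstract}
Our proof of Theorem~\ref{thm:main} bypasses the aggregation result of \citet{koning2023}, but that result also follows from Lemma~\ref{lem:valid}.
The deduction is the original one, except that it no longer rests on an orbit selector.

Equip each orbit $O$ with the trace $\sigma$-algebra, and let $K_O$ be a $[0, \infty]$-valued objective on the e-values on $O$.
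Let $K(\eps) = \Psi\big((K_O(\eps_{|O}))_{O}\big)$, where $\eps_{|O}$ is the restriction to $O$ and $\Psi$ is non-decreasing for the coordinate-wise order.

\begin{prp}[Aggregation; {\citealp[Theorem~5]{koning2023}}]
	Let $\eps^*$ be an e-value such that, for every orbit $O$, $\eps^*_{|O}$ is valid for $\Unif(O)$ and maximizes $K_O$ among the e-values valid for $\Unif(O)$.
	Then $\eps^*$ is valid for $\G$ invariance, and $K(\eps) \leq K(\eps^*)$ for every valid $\eps$.
\end{prp}
\begin{proof}
	By Lemma~\ref{lem:valid}, an e-value is valid exactly when all its restrictions are.
	So $\eps^*$ is valid, and every valid $\eps$ has $K_O(\eps_{|O}) \leq K_O(\eps^*_{|O})$ for all $O$.
	Now apply $\Psi$.
\end{proof}

\begin{thebibliography}{10}

\bibitem[Eaton(1989)]{eaton1989}
M.~L. Eaton.
\newblock \emph{Group Invariance Applications in Statistics}.
\newblock Institute of Mathematical Statistics, 1989.

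\bibitem[Koning(2023)]{koning2023}
N.~W. Koning.
\newblock Measuring evidence against exchangeability and group invariance with e-values.
\newblock arXiv:2310.01153, 2023. Result numbers refer to the revised version with this title.

\bibitem[Koning(2024)]{koning2024}
N.~W. Koning.
\newblock How e-values generalize hypothesis testing: a Neyman--Pearson lemma for the e-value.
\newblock arXiv:2409.05654, 2024.

\bibitem[Larsson et~al.(2024)]{larsson2025numeraire}
M.~Larsson, A.~Ramdas and J.~Ruf.
\newblock The numeraire e-variable and reverse information projection.
\newblock arXiv:2402.18810, 2024.

\bibitem[Larsson et~al.(2025)]{larsson2025constraints}
M.~Larsson, A.~Ramdas and J.~Ruf.
\newblock Testing hypotheses generated by constraints.
\newblock arXiv:2504.02974, 2025.

\bibitem[Lehmann and Stein(1949)]{lehmann1949}
E.~L. Lehmann and C.~Stein.
\newblock On the theory of some non-parametric hypotheses.
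\newblock \emph{Annals of Mathematical Statistics}, 20:28--45, 1949.

\bibitem[Ram and Ramdas(2026)]{ram2026}
A.~Ram and A.~Ramdas.
\newblock Power one sequential tests exist for weakly compact $\mathcal{P}$ against $\mathcal{P}^c$.
\newblock arXiv:2604.03218, 2026.

\bibitem[Ramdas and Wang(2024)]{ramdas2025}
A.~Ramdas and R.~Wang.
\newblock Hypothesis testing with e-values.
\newblock arXiv:2410.23614, 2024.

\bibitem[Reyero-Lobo et~al.(2026)]{reyero2026}
A.~Reyero-Lobo, M.~Meziu, S.~U. Arias and P.~Gr\"unwald.
\newblock Sequential conditional independence testing with machine learning models.
\newblock arXiv:2610.11388, 2026.

\bibitem[Varadarajan(1963)]{varadarajan1963}
V.~S. Varadarajan.
\newblock Groups of automorphisms of Borel spaces.
\newblock \emph{Transactions of the American Mathematical Society}, 109:191--220, 1963.

\end{thebibliography}

\appendix
\section{Omitted proofs}\label{app:proofs}
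This appendix concerns only Section~\ref{sec:corollaries}; none of it is needed for Theorem~\ref{thm:main}.

\subsection{Construction of the event $S$}
Choose an event $N$ with $\Qbar(N) = 0$ and $\Q_s(N^c) = 0$, and let $S = N \cap \{A\mathbb{I}_N = 0\}$.
By \eqref{eq:fubini}, $A\mathbb{I}_N = 0$, $\Q$-a.s., so $\Q_s(S^c) = 0$.
If $A\mathbb{I}_N(y) = 0$, then $S \subseteq N$ is null under $\Unif(O_y)$.
Otherwise, $O_y$ does not meet $S$, because $A\mathbb{I}_N$ is constant on orbits.

\subsection{Proof of Corollary \ref{cor:np}}
\begin{proof}
	The map $x \mapsto r(z)(x \wedge 1/\alpha) - \lambda_O x$ has slope $r(z) - \lambda_O$ on $[0, 1/\alpha]$, and slope $-\lambda_O \leq 0$ thereafter.
	It is maximized at $1/\alpha$ if $r(z) > \lambda_O$, at $0$ if $r(z) < \lambda_O$, and at every point of $[0, 1/\alpha]$ if $r(z) = \lambda_O$.
	Hence, (ii) holds and Theorem~\ref{thm:main} applies.
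\end{proof}

\subsection{Proof of Corollary \ref{cor:power}}
\begin{proof}
	If $h \leq 0$, then $T \leq 1 + r$, and \eqref{eq:fubini} gives $\E^{\Q}[AT] \leq 2$.
	So the assumption is indeed automatic.

	Condition (i) holds because $AT$ is constant on orbits.
	For (ii), take $y$ with $AT(y) < \infty$ and let $\lambda_y = AT(y)^{1-h}$.
	If $AT(y) = 0$, then $\lambda_y = 0$ and $r = 0$, $\Unif(O_y)$-a.s., so every $x$ is a maximizer.

	Now suppose $AT(y) > 0$.
	If $r(z) > 0$, the concave map $x \mapsto r(z)U_h(x) - \lambda_y x$ has derivative $r(z)x^{h-1} - \lambda_y$, which vanishes at $x = T(z)/AT(y)$.
	If $r(z) = 0$, the map is maximized at $0 = T(z)/AT(y)$.
	Hence, (ii) holds and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
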